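\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\why}[1]{\text{\emph{(#1)}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\title{How Bad Is Unequal Market Power in a Single-Commodity Network?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a splittable congestion game, each player divides a fixed amount of traffic among routes so as to minimize her own total delay. Roughgarden and Schoppmann (JET 2015) determined the price of anarchy when different players may have different routes. For polynomial costs of degree $d$ it is $d^{\Theta(d)}$. When all players have the same routes and the same amount of traffic, it drops to the nonatomic value $\Theta(d/\log d)$, by a result of Cominetti, Correa, and Stier-Moses (2009). Roughgarden and Schoppmann left open the case of common routes and unequal amounts of traffic.

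We settle this case. We determine the exact worst-case price of anarchy for every class of nondecreasing, differentiable, convex costs that contains the constants and is closed under scaling. The bound holds for correlated equilibria, and it is tight for pure equilibria of acyclic networks with one source and one sink. For polynomials of degree $d\le 10$ it equals the nonatomic value, so it is $4/3$ for affine costs. This agreement does not last: as $d$ grows, the price of anarchy is $\Theta(\omega^d)$ for an explicit constant $\omega\approx1.0618$. Our bound is stated in a form similar to the suitability inequalities that Banihashem et al.\ (2025) used for opinion formation. We show that the players of any equilibrium can be regrouped into one clique and one fringe without market power.
\end{abstract}

\section{Introduction}

Much of the traffic in a network is routed by a few large organizations. Consider several freight carriers that move goods from one port to one city. They can all use the same roads, but one of them may hold most of the market while the others hold very little. A large carrier knows that an extra truck delays its other trucks, and a small carrier hardly cares. The carriers therefore rank the same roads differently.

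We ask how much total delay this competition can create. The standard measure is the price of anarchy (PoA), the ratio between the cost of the worst equilibrium and the cost of an optimal routing. Below we review the models in which the answer is known, and then related work on opinion formation. Throughout, $\cL_d$ is the class of polynomials of degree at most $d$ with nonnegative coefficients.

\paragraph{The nonatomic model.}
Here every user controls a negligible amount of traffic \cite{RT02}. For a class $\cL$ of cost functions containing the constants, let $\eta(\cL)$ be the least $R\in[1,\infty]$ such that
\begin{align}\label{eq:eta}
X\ell(X)\le R\,\big(Y\ell(Y)+(X-Y)\ell(X)\big)\qquad\text{for all }\ell\in\cL,\ 0\le Y\le X.
\end{align}
The worst-case PoA of nonatomic (Wardrop) equilibria is $\eta(\cL)$ \cite{Rou03,CSS04}. For polynomials,
\[
\eta(\cL_d)=\frac1{1-\beta_d}=\Theta\Big(\frac d{\log d}\Big),\qquad\text{where}\quad\beta_k=\max_{Y\ge0}\,(Y-Y^{k+1}).
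\]
Explicitly, $\beta_0=0$ and $\beta_k=k(k+1)^{-(k+1)/k}$ for $k\ge1$.

\paragraph{The general splittable model.}
Here finitely many players each have their own weight and their own set of routes. After upper bounds by Cominetti, Correa, and Stier-Moses \cite{CCS09} and Harks \cite{Har11}, Roughgarden and Schoppmann \cite{RS15} found the exact worst-case PoA through their local smoothness framework. For $\cL_d$ it is $3/2$ when $d=1$, and $\big((1+\sqrt{d+1})/2\big)^{d+1}$ when $d\ge2$.

\paragraph{The single-commodity model.}
Here all players have the same set of routes. If their weights are also equal, the nonatomic bound holds \cite{CCS09}. It holds for arbitrary weights on parallel links \cite{HTW06} and on series-parallel networks \cite{BFH10}. In general networks an atomic equilibrium can cost more than the Wardrop equilibrium, and \cite{CCS09} gives upper bounds that depend on how concentrated the market is. The related setting of one coordinated fleet among selfish drivers goes back to Harker \cite{Har88}; see \cite{TPFK24} for recent results.

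Roughgarden and Schoppmann \cite{RS15} end by asking for the worst-case PoA when the routes are common and the weights are arbitrary. To our knowledge, the best bounds for this question have remained the nonatomic lower bound and the general upper bound.

\paragraph{Suitability in opinion formation.}
Building on \cite{RS15} and on Bhawalkar, Gollapudi, and Munagala \cite{BGM13}, Banihashem, Hajiaghayi, JafariRaviz, Mittal, and Montaseri \cite{BHJ25} call a penalty $f$ \emph{$(\lambda,\kappa,p)$-suitable} if $\nabla f(a)^T(b-a)/p\le\lambda f(b)-\kappa f(a)$ for all $a,b$. Different first-order terms get different divisors $p$, and summing one such inequality per penalty bounds the PoA by $\lambda/\kappa$. They also show that the bound survives when a \emph{clique} of cooperating individuals is treated as one player.

We borrow this notation and terminology, with two differences. Our divisor $p$ is a free parameter, which sets the marginal costs of a large player against those of small ones. Our clique is not part of the game, but is chosen by the analysis from the equilibrium at hand.

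\section{Our Contributions}

\subsection{The Single-Commodity Model}

A \emph{single-commodity game} has a finite set $E$ of resources with cost functions $\ell_e$, a nonempty family of subsets of $E$ called routes, and finitely many players with weights $w_i>0$. Let $\mathcal P\subseteq\R^E$ be the convex hull of the indicator vectors of the routes, and let $W=\sum_iw_i$. Player $i$ chooses $x_i\in w_i\mathcal P$. The \emph{load} is $X=\sum_ix_i$, so the feasible loads form the set $W\mathcal P$. The individual and social costs are
\[
c_i(x)=\sum_{e}x_{ie}\,\ell_e(X_e),\qquad SC(X)=\sum_eX_e\,\ell_e(X_e).
\]
In a \emph{network game}, the routes are the paths from a source $o$ to a sink $t$ in a directed multigraph.

A random profile $x$ is a \emph{correlated equilibrium} if $\E\,c_i(x)\le\E\,c_i(\phi(x_i),x_{-i})$ for every $i$ and every measurable $\phi:w_i\mathcal P\to w_i\mathcal P$. A deterministic one is a \emph{Nash equilibrium}.

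A class $\cL$ is \emph{admissible} if its members are nonnegative, nondecreasing, convex, and continuously differentiable on $[0,\infty)$, it is closed under multiplication by positive scalars, and it contains all nonnegative constant functions.

\begin{definition}[Worst-Case Price of Anarchy]
The \emph{worst-case PoA} of $\cL$ is the supremum of $SC(X)/\min_{Y\in W\mathcal P}SC(Y)$ over all single-commodity games with costs in $\cL$ and all Nash equilibrium loads $X$. We read $0/0$ as $1$.
\end{definition}

\subsection{A General Upper Bound}

Picture one resource with equilibrium load $X$ and optimal load $Y$. A clique holds a share $\alpha$ of the total weight and contributes $x$ to the load. The remainder comes from a fringe of negligible players. If each group moves toward its proportional part of the optimum, the first-order changes in cost that the two groups perceive are
\begin{align}\label{eq:FG}
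F=\ell(X)\big((1-\alpha)Y-(X-x)\big),\qquad G=\big(\ell(X)+x\ell'(X)\big)(\alpha Y-x).
\end{align}

\begin{definition}[Suitability at a share]
Let $\alpha\in[0,1)$ and $\lambda,\kappa,p>0$. A function $\ell$ is \emph{$(\lambda,\kappa,p)$-suitable at $\alpha$} if
\begin{align}\label{eq:suit}
F+\frac Gp\le\lambda\,Y\ell(Y)-\kappa\,X\ell(X)\qquad\text{for all }0\le x\le X\text{ and }Y\ge0.
\end{align}
Let $\rho_\alpha(\cL)$ be the infimum of $\lambda/\kappa$ over the triples for which every $\ell\in\cL$ is suitable at $\alpha$, with $\inf\emptyset=\infty$. Let $\rho(\cL)=\sup_{\alpha\in[0,1)}\rho_\alpha(\cL)$.
\end{definition}

Taking $\ell\equiv1$, $X=Y=1$, and $x=\alpha$ shows that $\rho_\alpha(\cL)\ge1$ for admissible $\cL$. Although the definition mentions only two groups, it controls any number of players with any weights.

\begin{theorem}\label{thm:upper}
Let $\cL$ be admissible with $\rho(\cL)<\infty$. In a single-commodity game with costs in $\cL$, every correlated equilibrium satisfies $\E\,SC(X)\le\rho(\cL)\,SC(Y)$ for every feasible load $Y$.
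\end{theorem}

\subsection{A Matching Lower Bound in Networks}

\begin{theorem}\label{thm:lower}
Let $\cL$ be admissible and $1\le R<\rho(\cL)$. Some acyclic network game with costs in $\cL$ has a Nash equilibrium that costs more than $R$ times the optimum. In this game all players except at most one have the same weight.
\end{theorem}

The two theorems answer the question of Roughgarden and Schoppmann.

\begin{corollary}\label{cor:exact}
The worst-case PoA of an admissible class $\cL$ is exactly $\rho(\cL)$. The value does not change if we allow correlated equilibria, or if we allow only acyclic network games.
\end{corollary}

\subsection{Bounds for Polynomial Costs}

For each $d$, Equation \eqref{eq:formula} below expresses $\rho(\cL_d)$ as an explicit optimization over four real variables and one integer. For small degrees its value is the nonatomic one.

\begin{theorem}\label{thm:small}
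For $1\le d\le10$, the worst-case PoA of $\cL_d$ is exactly $1/(1-\beta_d)$.
\end{theorem}

One might guess from this that unequal weights never matter in the worst case. In fact they matter exponentially. Put
\[
M(\alpha)=\max_{z\ge1}\frac{(1-\alpha)\ln z}{z-\alpha}\quad(0\le\alpha<1),\qquad M(1)=0,
\]
and let $\omega>1$ be the unique solution of
\begin{align}\label{eq:omega}
\omega\ln\omega=\max_{0\le\alpha\le1}M(\alpha)\big(\sqrt{\omega-1+\alpha}-\sqrt{\omega-1}\big)^2.
\end{align}
Numerically, $\omega\approx1.0618$, and the maximum is attained near $\alpha=0.64$.

\begin{theorem}\label{thm:large}
For every $d\ge1$, the worst-case PoA of $\cL_d$ lies between $\omega^{d+1}/\eu$ and $36\,\omega^{d+1}$.
\end{theorem}

Thus neither of the earlier bounds has the right order of growth; see Table \ref{tab:main}. Since $\omega^{61}/\eu>12.8>\eta(\cL_{60})$, the first degree at which the PoA exceeds the nonatomic value lies between $11$ and $60$. We do not identify that degree.

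\begin{table}[h]
\centering
\begin{tabular}{l|ccccc|c}
Degree $d$ & 1 & 2 & 3 & 4 & 10 & $d\to\infty$\\\hline
Earlier lower bound \cite{Rou03} & $4/3$ & 1.626 & 1.896 & 2.151 & 3.512 & $\Theta(d/\log d)$\\
Earlier upper bound \cite{RS15} & $3/2$ & 2.549 & 5.063 & 11.09 & 4734 & $d^{\Theta(d)}$\\
True value (this paper) & $4/3$ & 1.626 & 1.896 & 2.151 & 3.512 & $\Theta(\omega^d)$
\end{tabular}
\caption{The worst-case PoA of single-commodity games with costs in $\cL_d$.}
\label{tab:main}
\end{table}

\subsection{Special Cases and Consequences}

\textbf{Costs with one nonlinear term.} Traffic models often use the class $\mathcal B_d=\{a+bX^d:a,b\ge0\}$, which has the same nonatomic PoA as $\cL_d$. In our setting the two classes are far apart, so the exponential growth comes from mixing different positive degrees.

\begin{theorem}\label{thm:bpr}
The worst-case PoA of $\mathcal B_d$ is at most $\max\{1/(1-\beta_d),\,1+d/4\}$. As $d\to\infty$, it equals $(1/4+o(1))\,d$.
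\end{theorem}

\textbf{Collusion.} An atomic player can be seen as a coalition of nonatomic users. Following \cite{HTW06}, the \emph{price of collusion} is the worst ratio between the cost of an atomic equilibrium and the cost of the Wardrop equilibrium with the same total weight. It is $1$ on series-parallel networks \cite{BFH10}.

\begin{corollary}
For costs in $\cL_d$, the price of collusion of networks with one source and one sink is $(\omega+o(1))^d$.
\end{corollary}
\begin{proof}
The Wardrop cost is between $1$ and $\eta(\cL_d)$ times the optimum. By Corollary \ref{cor:exact}, the price of collusion is therefore between $\rho(\cL_d)/\eta(\cL_d)$ and $\rho(\cL_d)$. Now apply Theorem \ref{thm:large}.
\end{proof}

\subsection{Paper Organization}
Section \ref{sec:lower} constructs the networks of Theorem \ref{thm:lower}. Section \ref{sec:upper} gives the clique reduction and proves Theorem \ref{thm:upper}. Section \ref{sec:poly} evaluates $\rho$ for polynomial costs. Three technical proofs and a table of constants are in Appendix \ref{app}.

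\section{A Lower Bound in Acyclic Networks}\label{sec:lower}

This section proves the following theorem.

\begin{restated}{Theorem \ref{thm:lower}}
Let $\cL$ be admissible and $1\le R<\rho(\cL)$. Some acyclic network game with costs in $\cL$ has a Nash equilibrium that costs more than $R$ times the optimum. In this game all players except at most one have the same weight.
\end{restated}

We call $\ell_e(X_e)+x_{ie}\ell_e'(X_e)$ the \emph{price} of $e$ for player $i$. The next lemma is standard \cite{CCS09,RS15}, and Appendix \ref{app:foc} recalls its proof.

\begin{lemma}\label{lem:foc}
In a correlated equilibrium, every player $i$ and every $y_i\in w_i\mathcal P$ satisfy
\[
\E\sum_e\big(\ell_e(X_e)+x_{ie}\ell_e'(X_e)\big)(y_{ie}-x_{ie})\ge0.
\]
Conversely, a deterministic profile that satisfies all these inequalities is a Nash equilibrium.
\end{lemma}

Ratios below the nonatomic bound are reached by Pigou's network.

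\begin{lemma}\label{lem:pigou}
The conclusion of Theorem \ref{thm:lower} holds whenever $1\le R<\eta(\cL)$.
\end{lemma}
\begin{proof}
Choose $\ell,X,Y$ that violate \eqref{eq:eta}. Take $N$ players of weight $X/N$ and two parallel edges, one with cost $\ell$ and one with constant cost $\ell(X)+X\ell'(X)/N$. Sending everything on the first edge is an equilibrium by Lemma \ref{lem:foc}. The cost of the load $(Y,X-Y)$ tends to $Y\ell(Y)+(X-Y)\ell(X)$ as $N\to\infty$.
\end{proof}

For the rest of the section we assume $\eta(\cL)\le R<\rho(\cL)$. Subsection \ref{sub:types} extracts finitely many resources that witness the failure of suitability. Subsection \ref{sub:net} arranges copies of them into a network.

\subsection{From Unsuitability to a List of Resources}\label{sub:types}

A \emph{type} is a tuple $(\ell,x,X,Y)$ with $\ell\in\cL$, $0\le x\le X$, and $Y\ge0$. For a finite list of types indexed by $r$, we write $x,X,Y$ for the corresponding vectors, and $f=X-x$ for the vector of fringe loads. We find a list by duality, a standard route to tight PoA bounds \cite{NR10,Bil18,RS15}.

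\begin{lemma}\label{lem:types}
There are a finite list of types and a number $\sigma>1$ such that $a_r=\ell_r(X_r)$ and $b_r=\ell_r(X_r)+x_r\ell_r'(X_r)$ are positive, and
\begin{gather}
\sum_rX_r\ell_r(X_r)>R\sum_rY_r\ell_r(Y_r),\label{eq:ratio}\\
b\cdot x<\sigma\,a\cdot x,\qquad\sigma\,a\cdot f<b\cdot f,\qquad a\cdot f+\frac{b\cdot x}\sigma<\min\Big\{a\cdot Y,\frac{b\cdot Y}\sigma\Big\}.\label{eq:three}
\end{gather}
\end{lemma}
\begin{proof}
We first claim that every type satisfies
\begin{align}\label{eq:anyprice}
\big(\ell(X)+x\ell'(X)\big)(Y-X)\le Y\ell(Y)-X\ell(X)/R.
\end{align}
As in the sign argument of \cite{BHJ25}, only the two extreme cases need checking. If $Y\le X$, the left side is largest at $x=0$, and the claim is \eqref{eq:eta}. If $Y\ge X$, it is largest at $x=X$, where it is at most $Y\ell(Y)-X\ell(X)$ by convexity of $X\ell(X)$.

At $\alpha=0$ we have $F+G=\ell(X)(Y-X)-x^2\ell'(X)$, so \eqref{eq:anyprice} gives $\rho_0(\cL)\le R$. Hence $\rho_\alpha(\cL)>R$ for some $\alpha\in(0,1)$, which we now fix.

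Assign to each type the vector $(F,\,G,\,X\ell(X)-RY\ell(Y))\in\R^3$. Since $\cL$ is closed under scaling, the finite sums of these vectors form a convex cone. Suppose that the cone misses the open positive orthant. Then a separating hyperplane gives $\nu_1,\nu_2,\nu_3\ge0$, not all zero, such that every type satisfies
\[
\nu_1F+\nu_2G\le\nu_3\big(RY\ell(Y)-X\ell(X)\big).
\]
Take $\ell\equiv1$, and let $(x,X,Y)$ be $(0,0,1)$, $(0,1,0)$, and $(1,1,0)$ in turn. This gives $(1-\alpha)\nu_1+\alpha\nu_2\le R\nu_3$, $\nu_3\le\nu_1$, and $\nu_3\le\nu_2$, so all three multipliers are positive. Dividing by $\nu_1$ shows that $\rho_\alpha(\cL)\le R$, a contradiction.

Some finite list therefore satisfies \eqref{eq:ratio}, $\sum_rF_r>0$, and $\sum_rG_r>0$. A type with $a_r=0$ also has $b_r=0$, since either $X_r=0$ or $X_r$ is an interior minimum of $\ell_r$. Deleting such types preserves the three inequalities. The last two of them read
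\[
a\cdot f<(1-\alpha)\,a\cdot Y,\qquad b\cdot x<\alpha\,b\cdot Y.
\]
Now sum \eqref{eq:anyprice} over the list, once with $x=0$ and once with $x=x_r$. By \eqref{eq:ratio}, we get $a\cdot Y<a\cdot X$ and $b\cdot Y<b\cdot X$. Since $X=x+f$, it follows that
\[
a\cdot x>\alpha\,a\cdot Y,\qquad b\cdot f>(1-\alpha)\,b\cdot Y.
\]
The four displayed inequalities give \eqref{eq:three} with $\sigma=(b\cdot Y)/(a\cdot Y)$. Finally, $\sigma>1$ because $a\cdot x\le b\cdot x<\sigma\,a\cdot x$.
\end{proof}

All these inequalities are strict. We can therefore replace the fringe by $N$ small players and round the prices, as Appendix \ref{app:round} shows.

\begin{lemma}\label{lem:round}
There are a finite list of types satisfying \eqref{eq:ratio}, a number $\sigma>1$, and positive integers $N,H,A_r,B_r$ such that
\begin{gather}
\ell_r(X_r)+\frac{f_r}N\ell_r'(X_r)=A_r,\qquad\ell_r(X_r)+x_r\ell_r'(X_r)=\sigma B_r,\qquad|A_r-B_r|=H,\label{eq:prices}\\
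B\cdot x<A\cdot x,\qquad A\cdot f<B\cdot f,\qquad\Big(1+\frac2N\Big)A\cdot f+B\cdot x<\min\{A\cdot Y,B\cdot Y\}.\label{eq:threeint}
\end{gather}
Moreover, $w=A\cdot f$ is positive, and some $\ell_0\in\cL$ has $\ell_0'(w)>0$.
\end{lemma}

\subsection{From the List to a Network}\label{sub:net}

The difficulty with a single source and sink is that a player may splice together pieces of different paths. For unsplittable flow, long layered networks have been used to overcome this \cite{CJKU19,HM24}. We use a periodic strip with two vertex labelings, $\pi$ for the small players and $\psi$ for one large player.

Write $\Delta\pi$ and $\Delta\psi$ for the increase of the labels along an edge. We will ensure that every edge has price at least $\Delta\pi$ for the small players and at least $\Delta\psi$ for the large player. An edge is \emph{tight} for a player if equality holds for her. A player who uses only tight edges uses only shortest paths under her prices, so she satisfies the condition of Lemma \ref{lem:foc}.

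\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the list of Lemma \ref{lem:round}. Call $r$ \emph{steep} if $B_r=A_r+H$ and \emph{flat} if $A_r=B_r+H$. Put $m_r=\min\{A_r,B_r\}$.

\emph{The strip.} At each integer level $j$ place four vertices, with the labels
\[
\begin{array}{c|cccc}
&P_j&P_j'&Q_j&Q_j'\\\hline
\pi&j&j&j&j+H\\
\psi&\sigma j&\sigma(j+H)&\sigma(j+H)&\sigma(j+H)
\end{array}
\]
For each $j$ and $r$ add an edge with cost $\ell_r$. It is $P_j\to P'_{j+m_r}$ if $r$ is steep, and $Q_j\to Q'_{j+m_r}$ if $r$ is flat. In both cases $(\Delta\pi,\Delta\psi)=(A_r,\sigma B_r)$. The large player will put $x_r$ on this edge and each small player $f_r/N$, so by \eqref{eq:prices} the edge is tight for everyone. Also add four edges of cost zero:
\[
\begin{array}{c|cccc}
&P_j'\to Q_j&Q_j'\to P_{j+H}&P_j'\to P_j&Q_j'\to Q_j\\\hline
(\Delta\pi,\Delta\psi)&(0,0)&(0,0)&(0,-\sigma H)&(-H,0)\\
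\text{tight for}&\text{everyone}&\text{everyone}&\text{small players}&\text{large player}
\end{array}
\]
Each edge either raises the level or goes from a primed to an unprimed vertex of the same level. Thus the strip is acyclic.

\emph{Periodic flows.} For a vector $q\ge0$ indexed by the types, let $q^+$ and $q^-$ be its sums over the steep and the flat types, and let $q^0=\min\{q^+,q^-\}$. Define a flow $[q]$ that puts $q_r$ on each edge of type $r$. On the four zero-cost edges it puts $q^0$, $q^0$, $q^+-q^0$, and $q^--q^0$, in the order of the table. Flow is conserved at every vertex. The amount that passes from levels at most $j$ to levels above $j$ is
\[
m\cdot q+Hq^0=\min\{A\cdot q,\,B\cdot q\},
\]
because $A\cdot q=m\cdot q+Hq^-$ and $B\cdot q=m\cdot q+Hq^+$. We call this amount the value of $[q]$.

By \eqref{eq:threeint}, $f^+>f^-$ and $x^+<x^-$. Hence $[f]$ has value $w$ and uses only edges that are tight for the small players. Likewise, $[x]$ has value $B\cdot x$ and uses only edges that are tight for the large player.

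\emph{The source and the sink.} Let $K=\max\{H,\max_rm_r\}$. Keep only the levels $1,\dots,T$, for a large $T\ge2K$. The vertices in the first $K$ levels are \emph{entries}, and those in the last $K$ levels are \emph{exits}. A flow $[q]$ enters the remaining graph only at entries, and leaves it only at exits.

Let $\gamma=\psi-\pi$, and let $\gamma_0<\gamma_1$ be its least and greatest values on the entries. Its least and greatest values on the exits are then $\gamma_0+Z$ and $\gamma_1+Z$, where $Z=(\sigma-1)(T-K)$. Take $T$ so large that $Z\ge\gamma_1-\gamma_0$.

Put $X_0=(1+2/N)w$. By convexity $\ell_0'(X_0)>0$, so we can scale $\ell_0$ to satisfy $\frac wN\ell_0'(X_0)=\gamma_1-\gamma_0$. Let $a_0=\ell_0(X_0)+\frac wN\ell_0'(X_0)$. Add four vertices, with the labels
\[
\begin{array}{c|cccc}
&o&o'&t'&t\\\hline
\pi&-a_0&0&T+H&T+H+a_0\\
\gamma&\gamma_0&\gamma_1&\gamma_0+Z&\gamma_1+Z
\end{array}
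\]
Add the edges $o\to o'$ and $t'\to t$, both with cost $\ell_0$. Each small player will put $w/N$ on them, and the large player $2w/N$. The resulting prices are $a_0$ and $a_0+\gamma_1-\gamma_0$, so both edges are tight for everyone.

Finally, add $o\to v$ and $o'\to v$ for each entry $v$, add $v\to t'$ and $v\to t$ for each exit $v$, and add $o'\to t'$. The graph remains acyclic. Give each of these edges the constant cost $\max\{\Delta\pi,\Delta\psi\}$, which is nonnegative because $\Delta\pi\ge0$. The edges $o'\to v$ and $v\to t'$ have $\Delta\gamma\le0$, so they are tight for the small players. The edges $o\to v$, $v\to t$, and $o'\to t'$ have $\Delta\gamma\ge0$, so they are tight for the large player. The costs of $o\to v$ and $v\to t$ are bounded independently of $T$.

\emph{The equilibrium.} There are $N$ small players of weight $w/N$. They share equally the flow that crosses $o\to o'$, goes from $o'$ to the entries, follows $[f]$, goes from the exits to $t'$, and crosses $t'\to t$. The large player has weight $B\cdot x+2w/N$. She sends $2w/N$ along the path $o,o',t',t$. She sends the rest directly from $o$ to the entries, along $[x]$, and directly from the exits to $t$.

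Everyone uses only tight edges, so this is a Nash equilibrium. Each type occurs at least $T-K$ times, so its cost is at least $(T-K)\sum_rX_r\ell_r(X_r)$.

\emph{The optimum.} Connect $[Y]$ directly to $o$ and $t$. This flow costs at most $T\sum_rY_r\ell_r(Y_r)+O(1)$ as $T\to\infty$. By \eqref{eq:threeint}, its value exceeds the total weight of the players. Scaling it down gives a feasible load that costs no more. For large $T$, the theorem now follows from \eqref{eq:ratio}.
\end{proof}

\section{The Clique Reduction and the General Upper Bound}\label{sec:upper}

We now prove the matching upper bound.

\begin{restated}{Theorem \ref{thm:upper}}
Let $\cL$ be admissible with $\rho(\cL)<\infty$. In a single-commodity game with costs in $\cL$, every correlated equilibrium satisfies $\E\,SC(X)\le\rho(\cL)\,SC(Y)$ for every feasible load $Y$.
\end{restated}

Fix the equilibrium and $Y$, and let $\alpha_i=w_i/W$. Because the routes are common, $\alpha_iY$ is a strategy of player $i$; this deviation also appears in \cite{CCS09}. We write $\langle\cdot\rangle$ for $\E\sum_e$ and drop the index $e$.

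The clique will consist of the players who would prefer $\alpha_iY$ if they ignored their own effect on the delays. Only market power keeps these players where they are, and the next lemma shows that merging them does not weaken it.

\begin{lemma}[Clique reduction]\label{lem:clique}
There is a set $C$ of players such that, with $\alpha=\sum_{i\in C}\alpha_i$ and $x=\sum_{i\in C}x_i$, the quantities in \eqref{eq:FG} satisfy $\langle F\rangle\ge0$ and $\langle G\rangle\ge0$.
\end{lemma}
\begin{proof}
For each player $i$, and for each bounded random vector $u\in\R^E$, define
\[
D_i=\big\langle\ell(X)(\alpha_iY-x_i)\big\rangle,\qquad\Phi(u)=\big\langle\ell'(X)\,u\,(Y-u)\big\rangle.
\]
The functional $\Phi$ is concave because $\ell'\ge0$. Lemma \ref{lem:foc} with $y_i=\alpha_iY$ says that
\begin{align}\label{eq:each}
D_i+\alpha_i^2\,\Phi(x_i/\alpha_i)\ge0.
\end{align}
Let $C=\{i:D_i<0\}$. Then $\langle F\rangle=\sum_{i\notin C}D_i\ge0$. If $C$ is empty, then $G=0$. Otherwise \eqref{eq:each} gives $\Phi(x_i/\alpha_i)>0$ for each $i\in C$, and
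\begin{align*}
\langle G\rangle&=\sum_{i\in C}D_i+\alpha^2\,\Phi(x/\alpha)&\why{Definition of $G$}\\
&\ge\sum_{i\in C}\big(D_i+\alpha\,\alpha_i\,\Phi(x_i/\alpha_i)\big)&\why{Concavity, with weights $\alpha_i/\alpha$}\\
&\ge\sum_{i\in C}\big(D_i+\alpha_i^2\,\Phi(x_i/\alpha_i)\big)&\why{$\alpha\ge\alpha_i$ and $\Phi(x_i/\alpha_i)>0$}\\
&\ge0.&\why{Inequality \eqref{eq:each}}
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\alpha$ and $x$ from Lemma \ref{lem:clique}. If $\alpha=1$, then $x=X$, and convexity gives $G\le Y\ell(Y)-X\ell(X)$. Hence $\E\,SC(X)\le SC(Y)$.

If $\alpha<1$, take any triple $(\lambda,\kappa,p)$ for which all of $\cL$ is suitable at $\alpha$. Summing \eqref{eq:suit} over the resources and taking expectations gives
\[
0\le\langle F\rangle+\langle G\rangle/p\le\lambda\,SC(Y)-\kappa\,\E\,SC(X).
\]
Taking the infimum of $\lambda/\kappa$ yields $\E\,SC(X)\le\rho_\alpha(\cL)\,SC(Y)\le\rho(\cL)\,SC(Y)$.
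\end{proof}

\section{The Worst-Case Price of Anarchy for Polynomials}\label{sec:poly}

By Corollary \ref{cor:exact}, it remains to evaluate $\rho$. We first simplify the suitability inequality, and then treat small and large degrees.

\subsection{Suitability of Monomials}

Inequality \eqref{eq:suit} is linear in $\ell$, so for $\cL_d$ it suffices to check the monomials $X^k$ with $0\le k\le d$. By homogeneity we may take $X=1$; the case $X=0$ follows by continuity. Writing $s=x$, we get the condition
\begin{align}\label{eq:mono}
J_k(s,Y):=p\big((1-\alpha)Y-1+s\big)+(1+ks)(\alpha Y-s)\le p\,\big(\lambda Y^{k+1}-\kappa\big)
\end{align}
for all $s\in[0,1]$ and $Y\ge0$. In particular, every triple for which $X^k$ is suitable has the following property:
\begin{align}\label{eq:test}
\text{if }J_k(s,Y)\ge0\text{ and }Y>0,\text{ then }\lambda/\kappa\ge Y^{-(k+1)}.
\end{align}
We also use the identity
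\begin{align}\label{eq:tangent}
\sup_{Y>0}\frac{Y-y}{Y^{k+1}}=\frac{k^k}{(k+1)^{k+1}\,y^k}\qquad(y>0,\ 0^0=1).
\end{align}
Setting $k=0$ and $Y=0$ in \eqref{eq:mono} forces $\kappa\le\min\{1,1/p\}$, and lowering $\kappa$ preserves suitability. For each smaller $\kappa$, \eqref{eq:tangent} gives the least valid $\lambda$. Therefore the exact worst-case PoA in every degree is
\begin{align}\label{eq:formula}
\rho(\cL_d)=\sup_{0\le\alpha<1}\ \inf_{\substack{p>0\\0<\kappa<\min\{1,1/p\}}}\ \max_{\substack{k\in\{0,\dots,d\}\\0\le s\le1}}\ \frac{k^k}{(k+1)^{k+1}}\cdot\frac{\big(1-\alpha+\alpha(1+ks)/p\big)^{k+1}}{\kappa\,\big(1-s+s(1+ks)/p-\kappa\big)^k}.
\end{align}

\subsection{The Exact Value for Small Degrees}

We let the divisor grow linearly with the share of the clique.

\begin{lemma}\label{lem:small}
Let $k\ge0$ be an integer, $\tau>0$, and $\beta_k\le\beta<1$. Suppose that one of the following holds:
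\begin{enumerate}
\item[(a)] $k\ge\tau$ and $(k-\tau)^2\le3k\beta$;
\item[(b)] $k<\tau$ and some $\Delta\in[0,\beta-\beta_k]$ satisfies $\big(\tau(1-\Delta)-k\big)^2\le4\tau\Delta(1-\Delta)$.
\end{enumerate}
Then $X^k$ is $(\Lambda/p,\,(1-\beta)\Lambda/p,\,p)$-suitable at every $\alpha$, where $p=1+\tau\alpha$ and $\Lambda=1+\tau\alpha(1-\alpha)$.
\end{lemma}
\begin{proof}
We have $J_k=\Lambda(Y-1)+\tau\alpha(s-\alpha)+ks(\alpha Y-s)$. With $h=\beta-Y+Y^{k+1}$, Inequality \eqref{eq:mono} becomes
\begin{align}\label{eq:goal}
\tau\alpha(s-\alpha)+ks(\alpha Y-s)\le\Lambda h.
\end{align}
Here $h\ge\beta-\beta_k\ge0$, and Bernoulli's inequality gives $h\ge\beta+kY(Y-1)$.

First let $s\le\alpha$, and write $s=u\alpha$ with $u\in[0,1]$. The left side of \eqref{eq:goal} is $\alpha^2\big[ku(Y-u)-\tau(1-u)\big]$. Since $\Lambda\ge\alpha^2$, it suffices to bound the bracket by $\beta+kY(Y-1)$. With $v=1-u$ and $\delta=Y-1$,
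\[
ku(Y-u)-\tau(1-u)-kY(Y-1)=(k-\tau)v-k(v^2+v\delta+\delta^2)\le(k-\tau)v-\tfrac34kv^2.
\]
This is at most $0$ in case (b), and at most $(k-\tau)^2/(3k)\le\beta$ in case (a).

Now let $s>\alpha$. Write $\alpha=us$ and $m=\tau u(1-u)$. The left side of \eqref{eq:goal} is $s^2\big[m+k(uY-1)\big]$, and $\Lambda\ge s^2+\tau\alpha(s-\alpha)=s^2(1+m)$. It thus suffices to show that $m+k(uY-1)\le(1+m)h$. In case (a) put $\Delta=0$. In both cases,
\[
h\ge\Delta+k(Y-1)_+,\qquad k(uY-1)\le-k(1-u)+k(Y-1)_+.
\]
So it is enough that $m-k(1-u)\le(1+m)\Delta$. With $\tau'=\tau(1-\Delta)$, this reads $(1-u)(\tau'u-k)\le\Delta$. In case (a) the left side is at most $0$. In case (b) it is at most $(\tau'-k)^2/(4\tau')\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The lower bound is Lemma \ref{lem:pigou}. For the upper bound take $\beta=\beta_d$. Take $\tau=1$ for $d=1$, $\tau=2$ for $2\le d\le4$, $\tau=4$ for $5\le d\le8$, and $\tau=6$ for $9\le d\le10$. Appendix \ref{app:table} verifies the hypothesis of Lemma \ref{lem:small} for all $k\le d$. The triple in that lemma does not depend on $k$, so $\rho_\alpha(\cL_d)\le1/(1-\beta_d)$ for every $\alpha$.
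\end{proof}

The same lemma handles costs with one nonlinear term.

\begin{proof}[Proof of Theorem \ref{thm:bpr}]
Take $\tau=d$ and $\beta=\max\{\beta_d,\,d/(d+4)\}$. Then (a) holds for $k=d$, and (b) holds for $k=0$ with $\Delta=\beta$. This proves the upper bound, which equals $1+d/4$ for large $d$.

For the lower bound, fix $\epsilon\in(0,1/4)$ and a triple for which $\mathcal B_d$ is suitable at $\alpha=1/2$. Inequality \eqref{eq:mono} for $k=0$ gives $\lambda\ge1/2$ and $\kappa\le1/p$. So if $p\ge(1/2-2\epsilon)d$, then $\lambda/\kappa\ge(1/4-\epsilon)d$. Otherwise,
\[
J_d\big(\tfrac12-\epsilon,\,1-2\epsilon^2\big)\ge-d\big(\tfrac12-2\epsilon\big)(\epsilon+\epsilon^2)+d\big(\tfrac12-\epsilon\big)(\epsilon-\epsilon^2)=3d\epsilon^3>0.
\]
Then \eqref{eq:test} gives $\lambda/\kappa\ge(1-2\epsilon^2)^{-(d+1)}$, which exceeds $d$ when $d$ is large.
\end{proof}

\subsection{The Growth Rate for Large Degrees}

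\begin{restated}{Theorem \ref{thm:large}}
For every $d\ge1$, the worst-case PoA of $\cL_d$ lies between $\omega^{d+1}/\eu$ and $36\,\omega^{d+1}$.
\end{restated}

Two kinds of resources constrain $p$ from opposite sides. A resource of degree $d$ that is shared with the fringe rules out small $p$. A resource of lower degree that only the clique uses rules out large $p$. Equation \eqref{eq:omega} balances the two.

We first check that $\omega$ is well defined. For $\alpha<1$, the function $\ln z/(z-\alpha)$ is nonincreasing on $z\ge\eu$, so the maximum defining $M(\alpha)$ is attained in $(1,\eu]$. Also $0<M(\alpha)\le1-\alpha$, so $M$ is continuous on $[0,1]$. As a function of $\omega$, the left side of \eqref{eq:omega} increases from $0$ to $\infty$. The right side is positive, continuous, and nonincreasing. Hence the solution exists and is unique. At $1.06$ the left side is below $0.062$, while $\alpha=0.64$ and $z=2$ show that the right side is above $0.064$. Thus $\omega>1.06$.

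Fix $\alpha\in[0,1)$. For $Y\in(0,1)$ and $g\ge0$, define
\[
q_{g,Y}(s)=g\big((1-\alpha)Y-1+s\big)+s(\alpha Y-s),\qquad g_\pm(Y)=\Big(\sqrt{1-(1-\alpha)Y}\pm\sqrt{1-Y}\Big)^2.
\]
We have $g_-g_+=(\alpha Y)^2$ and $g_-+g_+=4-4Y+2\alpha Y$. The first identity shows that $g_-\le\alpha Y$ and that $g_-$ is nondecreasing in $Y$. The concave quadratic $q_{g,Y}$ has its maximum over $\R$ at
\begin{align}\label{eq:vertex}
s^*=\frac{g+\alpha Y}2,\qquad\text{where}\qquad q_{g,Y}(s^*)=\frac{(g-g_-)(g-g_+)}4.
\end{align}
Put $\Gamma=\Gamma(\alpha)=g_-(1/\omega)$ and $D=d+1$. In this notation, \eqref{eq:omega} says that
\begin{align}\label{eq:omega2}
\ln\omega=\max_\alpha M(\alpha)\,\Gamma(\alpha).
\end{align}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:large}]
Let $\alpha\in(0,1)$ attain the maximum in \eqref{eq:omega2}, and let $z\in(1,\eu]$ attain $M(\alpha)$. Take any triple for which $\cL_d$ is suitable at $\alpha$.

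Suppose that $p\le\Gamma D$. Let $Y=1/\omega$ and $s=(\Gamma+\alpha Y)/2$. Then $0\le s\le\alpha Y$, so $\alpha Y-s\ge0$ and $(1-\alpha)Y-1+s<0$. Since $1+ds\ge Ds$, we get $J_d(s,Y)\ge D\,q_{\Gamma,Y}(s)$, which is $0$ by \eqref{eq:vertex}. By \eqref{eq:test}, $\lambda/\kappa\ge\omega^D$.

Suppose instead that $p>\Gamma D$. Let $\theta=\Gamma(1-\alpha)/(z-\alpha)\in(0,1)$, so that $z^\theta=\omega$. Let $j=\lfloor\theta D\rfloor$. If $j\ge1$, then
\[
J_{j-1}(1,1/z)=\frac{p(1-\alpha)-j(z-\alpha)}z\ge0,
\]
and \eqref{eq:test} gives $\lambda/\kappa\ge z^j$. This bound also holds for $j=0$, because $\lambda\ge\kappa$. Finally, $z^j\ge z^{\theta D-1}\ge\omega^D/\eu$.
\end{proof}

The upper bound rests on the following lemma, proved in Appendix \ref{app:quad}. It shows that no other resource is worse than the two just used.

\begin{lemma}\label{lem:quad}
Let $\alpha\in[0,1)$ and $Y\in(0,1)$. If $g_-(Y)\le g\le\ln(1/Y)/M(\alpha)$, then $q_{g,Y}(s)\le0$ for all $s\in[0,1]$.
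\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:large}]
Fix any $\alpha\in[0,1)$ and take $p=1+\Gamma D$. Then
\[
J_k(s,Y)=Y-1+S_k(s)\,Y-I_k(s),
\]
where $S_k(s)=\Gamma D(1-\alpha)+k\alpha s$ and $I_k(s)=\Gamma D(1-s)+ks^2$.

For $1\le j\le D$, apply Lemma \ref{lem:quad} with $Y=\omega^{-D/j}$ and $g=\Gamma D/j$. Its first hypothesis holds because $g\ge g_-(1/\omega)\ge g_-(Y)$, and its second holds by \eqref{eq:omega2}. Multiplying the conclusion by $j$ gives
\begin{align}\label{eq:threshold}
S_j(s)\,\omega^{-D/j}\le I_j(s)\qquad\text{for all }s\in[0,1].
\end{align}
For $1\le k\le d$, put $y_k=\frac k{k+1}\,\omega^{-D/(k+1)}$, which is at most $1/\omega$. We have $S_k\le S_{k+1}$ and $I_k\ge\frac k{k+1}I_{k+1}$. So \eqref{eq:threshold} with $j=k+1$ gives $S_k(s)\,y_k\le I_k(s)$. In particular, $S_k(s)\le S_k(1)\le k/y_k$. Therefore
\begin{align*}
J_k(s,Y)&\le y_k-1+\big(1+S_k(s)\big)(Y-y_k)&\why{$S_ky_k\le I_k$}\\
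&\le\frac1\omega-1+\frac{k+1}{y_k}\,(Y-y_k)_+&\why{$y_k\le1/\omega$ and $S_k\le k/y_k$}\\
&\le\frac1\omega-1+\Big(\frac k{k+1}\Big)^k\,\frac{Y^{k+1}}{y_k^{k+1}}&\why{Equation \eqref{eq:tangent}}\\
&=\frac1\omega-1+\frac{k+1}k\,\omega^D\,Y^{k+1}.&\why{Definition of $y_k$}
\end{align*}
For $k=0$, Inequality \eqref{eq:threshold} gives $S_0\le S_1(1)\le\omega^D$, so $J_0\le2\omega^DY-1$.

Thus \eqref{eq:mono} holds for all $0\le k\le d$, with $p\lambda=2\omega^D$ and $p\kappa=1-1/\omega$. Since $\omega>1.06$, the ratio $\lambda/\kappa$ is below $36\,\omega^D$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{First-Order Conditions}\label{app:foc}
\begin{proof}[Proof of Lemma \ref{lem:foc}]
The prices of player $i$ form the gradient of $c_i$ in $x_i$. Apply the equilibrium condition to $\phi(x_i)=x_i+\epsilon(y_i-x_i)$, divide by $\epsilon$, and let $\epsilon\downarrow0$. The strategy sets are compact and $c_i$ is continuously differentiable, so dominated convergence gives the stated inequality. For the converse, $c_i$ is convex in $x_i$, so the first-order condition implies that $x_i$ is a best response.
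\end{proof}

\subsection{Rounding the Prices}\label{app:round}
\begin{proof}[Proof of Lemma \ref{lem:round}]
Start from Lemma \ref{lem:types}. Redefine $a_r=\ell_r(X_r)+f_r\ell_r'(X_r)/N$, and multiply the term $a\cdot f$ in the last inequality of \eqref{eq:three} by $1+2/N$. Fix $N$ so large that \eqref{eq:three} still holds. Each perturbation below is taken small enough to preserve this version of \eqref{eq:three}, as well as \eqref{eq:ratio} and $\sigma>1$.

If $X_r\ell_r'(X_r)=0$, then $b_r/a_r=1$. Otherwise, with $X_r$ fixed and $f_r=X_r-x_r$, the ratio $b_r/a_r$ is continuous and strictly increasing in $x_r\in[0,X_r]$. We may therefore perturb $x$ so that every $b_r/a_r$ is rational. Next, perturb $\sigma$ to a rational number that differs from all these ratios. Choose a positive integer $H$ such that every
\[
A_r=\frac H{|b_r/(\sigma a_r)-1|}
\]
is an integer. Then $B_r=A_rb_r/(\sigma a_r)$ is positive and equals $A_r\pm H$.

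Write $\ell_r=\mu_r\hat\ell_r$ with $\mu_r=a_r/A_r$, so that $\hat\ell_r\in\cL$ satisfies \eqref{eq:prices}. With the $\hat\ell_r$ fixed, both sides of each inequality in \eqref{eq:ratio} and \eqref{eq:three} are continuous and positively homogeneous in $\mu$. Perturb the $\mu_r$ to positive rationals and clear denominators. Then replace type $r$ by $\mu_r$ copies of $(\hat\ell_r,x_r,X_r,Y_r)$. The new list satisfies \eqref{eq:ratio}, \eqref{eq:prices}, and \eqref{eq:threeint}.

Since $A\cdot f<B\cdot f$, we have $f\ne0$, and some type has $B_r>A_r$. By \eqref{eq:prices}, the cost function of this type has positive derivative at $X_r$; call this function $\ell_0$. Repeat the whole list until $A\cdot f\ge X_r$. Convexity then gives $\ell_0'(A\cdot f)>0$.
\end{proof}

\subsection{The Quadratic Inequality}\label{app:quad}
\begin{proof}[Proof of Lemma \ref{lem:quad}]
If $g\le g_+$, the claim follows from \eqref{eq:vertex}. So assume that $g>g_+$. Put $b=1-\alpha$, $\xi=1/Y-1$, and $m=\sqrt{\xi(\xi+\alpha)}$. Then $g_+=Y(2\xi+\alpha+2m)$.

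We claim that $m\ge b$. Otherwise $0<\xi\le m<b\le1$. Taking $z=2$ gives $M(\alpha)\ge b\ln2/(1+b)$, and convexity on $[0,1]$ gives $(1+\xi)\ln(1+\xi)\le2\xi\ln2$. Hence
\[
g\le\frac{\ln(1+\xi)}{M(\alpha)}\le Y\Big(2\xi+\frac{2\xi}b\Big).
\]
Moreover, $m-\xi=\alpha\xi/(m+\xi)$ and $m+\xi<2b$, so
\[
2\xi-2bm=2\alpha\xi\Big(1-\frac b{m+\xi}\Big)\le\alpha\xi\le\alpha b.
\]
Thus $2\xi/b\le\alpha+2m$. This gives $g\le g_+$, a contradiction.

By the claim, $s^*>(g_++\alpha Y)/2=(\xi+\alpha+m)/(1+\xi)\ge1$. So on $[0,1]$ the quadratic is at most $q_{g,Y}(1)=zY-1$, where $z=\alpha+(1-\alpha)g$. If $z\le1$, this is negative. If $z>1$, the definition of $M$ gives
\[
\ln z\le M(\alpha)\,\frac{z-\alpha}{1-\alpha}=M(\alpha)\,g\le\ln(1/Y),
\]
and again $zY\le1$.
\end{proof}

\subsection{Constants for Theorem \ref{thm:small}}\label{app:table}
The sequence $\beta_k$ is increasing. To four decimals,
\[
\begin{array}{c|cccccccc}
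k&0&1&2&3&4&5&8&9\\\hline
\beta_k&0&0.25&0.3849&0.4725&0.5350&0.5824&0.6754&0.6968
\end{array}
\]
For condition (a), note that $(k-\tau)^2/(3k)$ increases with $k$ when $k\ge\tau$. For $k\le d$, it is $0$ when $d=1$, at most $1/3<\beta_2$ when $2\le d\le4$, at most $3/7<\beta_5$ when $5\le d\le7$, at most $2/3<\beta_8$ when $d=8$, and at most $8/15<\beta_9$ when $9\le d\le10$.

For condition (b), the table below gives a value of $\Delta$ for each $k<\tau$. Each value is at most $\beta_d-\beta_k$ for the least $d$ in its range, and hence for the whole range. The last two columns are rounded up and down, respectively.
\[
\begin{array}{c|c|c|c|c|c}
d&\tau&k&\Delta&(\tau(1-\Delta)-k)^2&4\tau\Delta(1-\Delta)\\\hline
1&1&0&0.25&0.57&0.75\\\hline
2,3,4&2&0&0.38&1.54&1.88\\
&&1&0.13&0.55&0.90\\\hline
5,6,7,8&4&0&0.58&2.83&3.89\\
&&1&0.33&2.83&3.53\\
&&2&0.19&1.54&2.46\\
&&3&0.10&0.36&1.44\\\hline
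9,10&6&0&0.69&3.46&5.13\\
&&1&0.44&5.57&5.91\\
&&2&0.31&4.58&5.13\\
&&3&0.22&2.83&4.11\\
&&4&0.16&1.09&3.22\\
&&5&0.11&0.12&2.34
\end{array}
\]

\end{document}
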